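\documentclass{article}
\usepackage{amssymb}\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\begin{document}
\title{Nonlinear supratransmission: exact threshold\\ and Floquet instabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A nonlinear medium driven at one end in its forbidden band gap starts to
transmit energy above a threshold amplitude. For nonlinear Klein-Gordon media
we prove that, under an explicit condition on the driving, every solution
carries energy to infinity at a positive rate. The condition is asymptotically
sharp at the edge of the gap. For sine-Gordon with breather-shaped driving it
gives exactly the threshold of Geniet and Leon. In that case we also reduce the
time-periodic stability problem, without approximation, to a continued
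fraction. The evanescent profile is spectrally stable up to the threshold at
all frequencies $\Omega\ge1/\sqrt3$, whereas for every $\Omega\le1/2$ it has a
symmetry-breaking instability strictly below the threshold.
\end{abstract}

\section{Introduction}

A periodic signal with frequency in a band gap penetrates a linear medium only
as an evanescent wave. Geniet and Leon \cite{prl,jphysc} found, in simulations
and on a chain of pendula, that a sine-Gordon medium transmits such a signal
when its amplitude exceeds that of the standing breather of the same frequency.
This is {\em nonlinear supratransmission}.

Leon \cite{leon} attributed the effect to a generic instability of the
evanescent profile. His argument replaces the time-periodic potential of the
linearized equation by a static one, and he left the periodic problem open.
Later work related the threshold to a turning point of the branch of evanescent
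states, by envelope approximations, asymptotics and numerical continuation
\cite{khom,mka,multi}. The closest rigorous result is that of Susanto
\cite{susanto}, who found a saddle-node bifurcation of a stable and an unstable
state in the discrete nonlinear Schr\"odinger equation at large frequency.
There the time dependence factors out. Periodic states of weakly anharmonic
chains are constructed in \cite{gklo}, periodic boundary data for the
Schr\"odinger equation are studied by inverse scattering in \cite{bik,lf}, and
recent numerical studies include \cite{pure,pearl}. For the wave equations of
\cite{leon} we know of no proof that transmission takes place, and of no
solution of the periodic stability problem.

We treat both questions here. Theorems \ref{th:flux} to \ref{th:sg} concern the
full nonlinear equation and establish the threshold. Theorem \ref{th:floquet}
concerns the stability of the sine-Gordon profile. It confirms the saddle-node
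picture in the upper part of the gap and disproves it, as a complete account of
stability, in the lower half.

\section{General context}

We study the boundary value problem
\begin{equation}\label{wave}
x>0\ :\quad u_{tt}-u_{xx}+\phi'(u)=0\ ,\qquad u(0,t)=f(t)\ .
\end{equation}
The potential is smooth, with $\phi\ge0$, $\phi(0)=0$ and $\phi''(0)=1$. The
driving $f$ is smooth and has period $2\pi/\Omega$. We take $0<\Omega<1$ and
set $K=\sqrt{1-\Omega^2}$. Brackets $\av{\cdot}$ denote time averages, and
\begin{equation}
M=\av{\dot f^{\,2}}\ ,\qquad \Phi=2\av{\phi(f)}\ .
\end{equation}

The densities
\[
{\cal E}=\tfrac12(u_t^2+u_x^2)+\phi(u)\ ,\quad {\cal P}=-u_tu_x\ ,\quad
{\cal J}=\tfrac12(u_t^2+u_x^2)-\phi(u)
\]
obey ${\cal E}_t+{\cal P}_x=0$ and ${\cal P}_t+{\cal J}_x=0$. Moreover
$|{\cal P}|\le{\cal E}$ and ${\cal J}\le{\cal E}$. Let $E$ and $\Pi$ be the
integrals of ${\cal E}$ and ${\cal P}$ over $x>0$, and let $q(t)=u_x(0,t)$.
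Then
\begin{equation}\label{balance}
\dot E=-q\dot f\ ,\qquad \dot\Pi=\tfrac12(q^2+\dot f^2)-\phi(f)\ .
\end{equation}

By a {\em finite energy solution} we mean one with $(u,u_t)$ continuous in $t$
with values in $H^1\times L^2$. Local existence for compatible data is
standard, and \eqref{balance} extends to these solutions by density, with
$q\in L^2_{\rm loc}$. The upper bound on $E$ obtained below makes them global.

\section{Transmission criterion}

The trace $q$ is unknown, but it enters the momentum balance through a square.
This is enough to control the energy.

\begin{theorem}\label{th:flux}
Every finite energy solution of \eqref{wave} satisfies, as $t\to\infty$,
\begin{equation}\label{power}
M-\sqrt{M\Phi}-o(1)\ \le\ \frac{E(t)}t\ \le\ M+\sqrt{M\Phi}+o(1)\ .
\end{equation}
If $M>\Phi$, then with $v_0=(M-\Phi)/16M$,
\begin{equation}\label{ballistic}
\int_{v_0t}^\infty{\cal E}(x,t)\,dx\ \ge\ \frac{M-\Phi}8\,t-O(1)\ .
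\end{equation}
Every time-periodic solution, of finite energy or not, satisfies
$\av{\cal E}\ge(M-\Phi)/2$ at every $x$.
\end{theorem}

To prove \eqref{power}, subtract the two laws \eqref{balance}:
\[
\frac d{dt}(E-\Pi)=\phi(f)-\tfrac12(q+\dot f)^2\ .
\]
Since $E-\Pi\ge0$, we get $\int_0^t(q+\dot f)^2\le\Phi t+O(1)$. Now
\[
E(t)-E(0)=\int_0^t\dot f^2-\int_0^t\dot f\,(q+\dot f)\ ,
\]
and the Cauchy-Schwarz inequality gives \eqref{power}.

Next, \eqref{balance} implies $\Pi(s)\ge\frac12(M-\Phi)s-O(1)$. Fix $t$. For
$s\le t$ the energy in $x>t$ is at most $E(0)$, by finite speed of propagation.
Hence
\[
\frac d{ds}\int_0^\infty\min(x,t)\,{\cal E}(x,s)\,dx
=\int_0^t{\cal P}(x,s)\,dx\ \ge\ \Pi(s)-E(0)\ .
\]
Integration over $0<s<t$ yields
\[
v_0t\,E(t)+t\int_{v_0t}^\infty{\cal E}\,dx\ \ge\ \tfrac14(M-\Phi)t^2-O(t)\ .
\]
If $M>\Phi$, then $E(t)\le2Mt$ for large $t$, and \eqref{ballistic} follows.

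Finally, for a periodic solution $\av{\cal J}$ does not depend on $x$, and at
$x=0$ it equals $\frac12(\av{q^2}+M-\Phi)$. This completes the proof.

The quantity $E-\Pi$ is twice the left-going energy used for the Cauchy problem
in \cite{shen}. The invariance of $\av{\cal J}$ is classical in the theory of
breathers; see e.g. \cite{kich}. The new point is their use for the driven
problem: when $M>\Phi$ no evanescent profile exists, and energy is transmitted
whatever the initial state.

For sine-Gordon with $f=A\cos\Omega t$ the criterion reads
$A^2\Omega^2>4(1-J_0(A))$, with $J_0$ the Bessel function. For the cubic model
$\phi=u^2/2-u^4/24$ of \cite{leon} one finds $M-\Phi=A^2(A^2-16K^2)/32$. The
invariance of $\av{\cal J}$ needs no sign for $\phi$, so this model has no
periodic solution decaying at infinity when $A>4K$. The static approximation of
\cite{leon} gives the threshold $A^2=4K^2+6K+2$. For $\Omega>0.48$ this value
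lies where no such solution exists.

\section{The edge of the gap}

Harmonic driving generates higher harmonics, which can propagate at any
amplitude. The threshold must then be read from the size of the far field. In
that sense our criterion is asymptotically exact.

\begin{theorem}\label{th:edge}
Let $\phi$ be even with $\alpha=\phi''''(0)<0$. Let $f=a_0K\cos\Omega t$ with
$a_0>0$ fixed. There are $c,C>0$ such that, for small $K$:
\begin{enumerate}
\item[(a)] If $a_0>4/\sqrt{|\alpha|}$, every finite energy solution has
$\liminf E(t)/t\ge cK^4$, and every periodic solution has
$\av{\cal E}\ge cK^4$ at every $x$.
\item[(b)] If $a_0<4/\sqrt{|\alpha|}$, there is a periodic solution with
$\av{\cal E}\le C(K^2e^{-cKx}+K^6)$.
\end{enumerate}
\end{theorem}

Part (a) follows from Theorem \ref{th:flux}, since
$M-\Phi=a_0^2K^4(|\alpha|a_0^2-16)/32+O(K^6)$.

For (b) we take $x$ as the evolution variable, as is done for generalized
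breathers \cite{gs,lu}, and use a shooting argument. Write
$u=a(x)\cos\Omega t+r(x,t)$, where $r$ contains only the harmonics
$\cos n\Omega t$ with odd $n\ge3$. The equation preserves this form. For
$\Omega\ge1/2$ the quantity $\|r\|^2=\av{r_x^2+r_t^2-r^2}$ is equivalent to the
squared $H^1\times L^2$ norm of $(r,r_x)$. With
$\mu(a)=(K^2+\alpha a^2/16)^{1/2}$ we have
\begin{gather}
a''=K^2a+\tfrac18\alpha a^3+R\ ,\qquad R=O(|a|^5+a^2\|r\|+\|r\|^3)\ ,\nonumber\\
2\av{\cal J}=\tfrac12(a'^2-a^2\mu^2)+\|r\|^2+O(a^6+|a|^3\|r\|+\|r\|^4)\ .
\label{Jexp}
\end{gather}
Set $S=a'+a\mu$ and $Z=\mu S$. Because
$a\mu\,\partial_a(a\mu)=K^2a+\alpha a^3/8$, we obtain
\begin{equation}\label{Zeq}
Z'=\mu Z+S^2\partial_a\mu+\mu R\ .
\end{equation}

Start from $a=a_0K$, $r=r_x=0$ and $|Z|\le\Lambda K^5$. The constant $\Lambda$
is chosen large, and then $K$ small. For $|a|\le a_0K$ we have $cK\le\mu\le K$
and $|\partial_a\mu|\le C$. As long as $|Z|\le\Lambda K^5$, the equation
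$a'=-a\mu+S$ therefore gives
\[
|a|\le a_0K\ ,\qquad |a|\le a_0Ke^{-cKx}+C\Lambda K^3\ .
\]
Also $a'^2-a^2\mu^2=S(S-2a\mu)=O(\Lambda K^6)$. Since \eqref{Jexp} is constant
in $x$, continuity gives $\|r\|\le C\sqrt\Lambda K^3$.

The last two terms of \eqref{Zeq} are thus $O(\Lambda^2K^8+\sqrt\Lambda K^6)$,
whereas $\mu|Z|\ge c\Lambda K^6$ when $|Z|=\Lambda K^5$. So $Z$ leaves the
interval $[-\Lambda K^5,\Lambda K^5]$ transversally if it reaches an end. The
initial values that leave through the two ends form two disjoint, nonempty,
relatively open subsets of this interval. Some initial value therefore never
leaves, and the corresponding solution is global and satisfies (b).

\section{The sine-Gordon case}

From now on $\phi=1-\cos u$. The standing breather centred at $x_b$,
\begin{equation}\label{breather}
U(x,t)=4\arctan\left[\frac K\Omega\,\frac{\cos\Omega t}{\cosh K(x-x_b)}\right]\ ,
\end{equation}
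has a boundary value of the form
\begin{equation}\label{drive}
f(t)=4\arctan(B\cos\Omega t)\ ,\qquad A=4\arctan B\ .
\end{equation}
We take \eqref{drive} as the driving, for any $B>0$. The threshold proposed in
\cite{prl} is $A_s=4\arctan(K/\Omega)=4\arccos\Omega$.

\begin{theorem}\label{th:sg}
For the driving \eqref{drive}, a solution with bounded energy exists if and
only if $A\le A_s$. If $A>A_s$, every finite energy solution satisfies
\eqref{ballistic} with $M>\Phi$, and
\begin{equation}\label{rate}
\liminf_{t\to\infty}\frac{E(t)}t\ \ge\
8\Omega\sin^2\frac A4\left(\frac{\Omega}{\cos(A/4)}-1\right)>0\ .
\end{equation}
\end{theorem}

Indeed, for $A\le A_s$ the function \eqref{breather} with
$\cosh Kx_b=K/\Omega B$ is such a solution. For the converse put
$m(t)=1+B^2\cos^2\Omega t$. Differentiating the identity
$\av{(\lambda_1\cos^2\Omega t+\lambda_2\sin^2\Omega t)^{-1}}
=(\lambda_1\lambda_2)^{-1/2}$ gives
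\begin{gather*}
M=16B^2\Omega^2\av{m^{-2}\sin^2\Omega t}=8B^2\Omega^2(1+B^2)^{-1/2}\ ,\\
\Phi=16B^2\av{m^{-2}\cos^2\Omega t}=8B^2(1+B^2)^{-3/2}\ .
\end{gather*}
Thus $\Phi/M=\cos^2(A/4)/\Omega^2$, and Theorem \ref{th:flux} applies exactly
when $A>A_s$.

Below the threshold the same driving supports two breathers. The one with
$x_b<0$ is the evanescent profile, and the one with $x_b>0$ is centred inside
the medium. Their perturbations obey
\begin{equation}\label{lin}
\eta_{tt}-\eta_{xx}+(1+V)\eta=0\ ,\quad \eta(0,t)=0\ ,\qquad V=\cos U-1\ .
\end{equation}
This is the periodic problem that \cite{leon} replaced by a static one. A
{\em growing mode} is a nonzero finite energy solution of \eqref{lin} with
\begin{equation}\label{floquet}
\eta(x,t+\pi/\Omega)=e^{i\pi z_0}\eta(x,t)\ ,\qquad \Im z_0<0\ .
\end{equation}
Since $V$ decays in $x$, the evolution operator over the time $\pi/\Omega$ is a
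compact perturbation of a unitary operator on $H^1_0\times L^2$. Its spectrum
outside the unit circle consists of isolated eigenvalues, which are the growing
modes. We call $U$ {\em spectrally stable} if there are none.

\begin{theorem}\label{th:floquet}
\begin{enumerate}
\item[(a)] For every $\Omega\in(0,1)$ and every $x_b>0$ there is a growing
mode, with $\Re z_0=1$.
\item[(b)] For every $\Omega\in(0,1)$ and $x_b=0$ there is no growing mode, but
\eqref{lin} has a solution that grows linearly in time.
\item[(c)] For $1/\sqrt3\le\Omega<1$ and every $x_b<0$, $U$ is spectrally
stable.
\item[(d)] For every $\Omega\in(0,1/2]$ there is an open interval of values
$x_b<0$ with a growing mode, with $\Re z_0=0$.
\end{enumerate}
\end{theorem}

The modes in (d) break the symmetry $u(x,t+\pi/\Omega)=-u(x,t)$ of the
breather. In cases (a) and (d), $U$ is also Lyapunov unstable for the nonlinear
problem. This follows from \cite[Theorem 5.1.5]{henry}: the fixed point $0$ of
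a map $\xi\mapsto L\xi+O(\|\xi\|^2)$ of a Banach space is unstable if $L$ has
spectral radius greater than $1$. We apply it to the period map of $u-U$ in
$H^1_0\times L^2$.

The next four sections prove Theorem \ref{th:floquet}.

\section{Perturbation scheme}

On the whole line, integrability provides solutions of the linearized equation
\cite{ms}. The difficulty here is the boundary condition, which couples all the
harmonics. Put
\[
\rho=\cos^2(U/4)\ ,\quad X=K\tanh K(x-x_b)\ ,\quad Y=\Omega\tan\Omega t\ ,
\]
and define the operator, whose coefficients are smooth,
\begin{equation}\label{T}
Tw=w_{tt}+2(1-\rho)Yw_t-2\rho Xw_x+(2\rho-\Omega^2)w\ .
\end{equation}
It comes from adding an infinitesimal third soliton to the breather in Hirota's
formula \cite{hirota}. We check in the appendix that $T$ maps solutions of
$w_{tt}-w_{xx}+w=0$ to solutions of the differential equation in \eqref{lin}.

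Every growing mode has the form
\begin{equation}\label{modes}
\eta=Tw\ ,\qquad w=\sum_{z\in z_0+2{\mathbb Z}}a(z)\,e^{i\Omega zt-\kappa(z)x}\ ,
\qquad \kappa(z)=\sqrt{1-\Omega^2z^2}\ ,
\end{equation}
with $\Re\kappa>0$ and $a$ bounded. To see this, take $x$ as the evolution
variable on functions of $t$ satisfying \eqref{floquet}. At each $x$, $T$
induces a bounded map of Cauchy data, from $(w,w_x)\in H^3\times H^2$ to
$(\eta,\eta_x)\in H^1\times L^2$. As $x\to\infty$ this map converges in norm to
the one induced by $(\partial_x-K)^2$. The limit multiplies
$e^{i\Omega zt\pm\kappa x}$ by $(\kappa\mp K)^2$. These factors do not vanish
for nonreal $z$, and they grow like $|z|^2$. So the map is invertible for large
$x$, with uniformly bounded inverse.

Choose $w$ so that $Tw$ and $\eta$ have the same Cauchy data at one large $x$.
By uniqueness $Tw=\eta$ everywhere. The norm of $(w,w_x)$ is square integrable
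in $x$, since that of $(\eta,\eta_x)$ is, and this excludes the terms
$e^{+\kappa x}$. This proves \eqref{modes}. It also shows that $Tw\ne0$ if
$a\ne0$.

We now use the parameters
\begin{equation}\label{gh}
h=-K\tanh Kx_b\ ,\qquad g=\frac4{B^2}=\frac{4\Omega^2}{K^2-h^2}\ .
\end{equation}
The evanescent profile has $h>0$. At $x=0$ we have $\rho=1/m$ and $X=h$, so the
condition $\eta(0,t)=0$ becomes
\begin{equation}\label{bc}
m\,w_{tt}-\dot m\,w_t+(2-\Omega^2m)\,w=2h\,w_x\ .
\end{equation}
The function $m$ contains only the harmonics $0$ and $\pm2\Omega$. Therefore
\eqref{bc} is the three-term recurrence
\begin{gather}
(z-3)^2a(z-2)+D(z)\,a(z)+(z+3)^2a(z+2)=0\ ,\label{rec}\\
D(z)=(g+2)(z^2+1)-v(z)\ ,\qquad v(z)=\frac{2g}{\Omega^2}\,\bigl(1+h\kappa(z)\bigr)\ .
\nonumber
\end{gather}

For large $|z|$ the rows of \eqref{rec} are diagonally dominant:
$|D(z)|\ge(1+\epsilon)(|z-3|^2+|z+3|^2)$ for some $\epsilon>0$, locally
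uniformly in $h$. Hence bounded solutions decay geometrically, and
{\em growing modes correspond exactly to the nonzero bounded solutions of
\eqref{rec} with $\Im z_0<0$}.

Dominance also gives a compactness property. Take solutions of \eqref{rec}, or
of longer and longer truncations of it, with $\sup|a|=1$, $|\Re z_0|\le1$ and
$h$ in a compact subset of $(-K,K)$. Then $\Im z_0$ is bounded and the decay is
uniform. So a subsequence converges to a nonzero bounded solution with
$\Im z_0\le0$.

Part (b) is now immediate. For $h=0$, \eqref{bc} is an ordinary differential
equation for $w(0,t)$. Its solutions are spanned by $\cos\Omega t$ and
$\sin\Omega t+\Omega B^2t\cos\Omega t$, so none grows exponentially. The
linearly growing solution of \eqref{lin} is the Lorentz boost $tU_x+xU_t$.

\section{Instability criterion}

Let $h\ne0$ and consider real $z$, as limits from the lower half-plane. Then
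$D(-z)=\overline{D(z)}$. For $z\ge0$ put $k(z)=\Im\kappa(z)$, which equals
$\sqrt{\Omega^2z^2-1}$ if $\Omega z>1$ and $0$ otherwise. Define $P$ by the
continued fraction
\begin{equation}\label{P}
P(z)=D(z)-\frac{(z-1)^2(z+3)^2}{P(z+2)}\ ,
\end{equation}
that is, as the limit of the truncations that start from $P=\infty$. Writing
$\Im P=-2ghF/\Omega^2$, we have
\begin{equation}\label{F}
F(z)=k(z)+\vartheta(z)^2F(z+2)\ ,\qquad
\vartheta(z)=\left|\frac{(z-1)(z+3)}{P(z+2)}\right|\ .
\end{equation}
The fraction converges for large $z$ by dominance. By \eqref{F}, $F>0$ for all
$z\ge0$ except $z=1$, so no denominator vanishes on the way down to $z\ge0$.

A bounded solution of \eqref{rec} satisfies $(z-3)^2a(z-2)+P(z)a(z)=0$ for
$z\ge0$, and the reflected relation for $z\le0$. By symmetry we may take
$z_0=1+\nu$ with $0\le\nu\le1$. The rows $z=\nu+1$ and $z=\nu-1$ then show that
a nonzero bounded solution exists if and only if
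\begin{equation}\label{char}
P(1+\nu)\,\overline{P(1-\nu)}=(4-\nu^2)^2\ .
\end{equation}
For $\nu=0$ and $\nu=1$ this is the vanishing of the real numbers
\begin{equation}\label{Delta}
\Delta_{\rm odd}=D(1)^2-16\ ,\qquad
\Delta_{\rm even}=-D(0)+18\Re\frac1{P(2)}\ .
\end{equation}

Our criterion is the following. {\em If $\Delta_{\rm odd}<0$ there is a growing
mode with $\Re z_0=1$, and if $\Delta_{\rm even}<0$ there is one with
$\Re z_0=0$.}

To prove it, take $z_0=1-i\sigma$ or $z_0=-i\sigma$ respectively. Let
$Q_N(\sigma)$ be the matrix of \eqref{rec} truncated to $|\Re z|\le N$. The
reflection $z\mapsto-\bar z$ turns it into its complex conjugate, so
$\det(-Q_N)$ is real. As $\sigma\to\infty$, $-Q_N/\sigma^2$ tends to the
tridiagonal matrix with rows $(1,g+2,1)$, whose determinant is positive. At
$\sigma=0$ we eliminate the two tails $|z|\ge2$. They contribute conjugate
nonzero factors, and what remains is the truncated version of $\Delta$. So for
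large $N$ the determinant is negative at $\sigma=0$ and vanishes at some
$\sigma_N>0$. Compactness gives a solution of \eqref{rec} with $\sigma\ge0$,
and $\sigma=0$ is excluded because $\Delta\ne0$.

From \eqref{gh} we compute
\begin{equation}\label{D1}
D(1)=-4\,\frac{K+h}{K-h}\ ,\qquad \Delta_{\rm odd}=\frac{64Kh}{(K-h)^2}\ .
\end{equation}
The latter is negative for all $x_b>0$, which proves part (a).

\section{The stable range}

We turn to part (c). Put $\beta=K^2/\Omega^2\le2$, $\tau=h/K\in(0,1)$ and
$b=1/g=\beta(1-\tau^2)/4\le1/2$. The main step is to show that \eqref{char} has
no root.

For $z\ge2$ set $y=1/(z^2-1)$ and $\psi=byP$, and define $\theta\in(0,\pi)$ by
$\sin^2(\theta/2)=\beta y$. Then \eqref{P} becomes
\begin{gather*}
\psi(z)=\delta(z)-\frac{b^2c(z)}{\psi(z+2)}\ ,\qquad c(z)=1-\frac4{(z+1)^2}\ ,\\
\delta=1+2b-(1+\tau^2)\sin^2(\theta/2)-i\tau\sin\theta\ .
\end{gather*}
The bounds below are proved by induction on the number of levels of the
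truncated fraction. Their integrated forms pass to the limit.

{\em Size of $\psi$.} Since $\beta\tau^2=\beta-4b\le2-4b$,
\[
|\delta|^2=(1+2b-4by)^2-8b\beta\tau^2y\ \ge\ (1+2b-4by)^2-16b(1-2b)y\ .
\]
The right side decreases with $y$. At $y=1/15$ it is at least
$1+2.4b+5b^2\ge(1+b+b^2)^2$. At $y=1/3$ it equals
$(\frac35+\frac{14}{15}b)^2+\frac{16}{25}(1-4b)^2$. Using $b^2/(1+b)\le b/3$,
we get
\begin{equation}\label{psilow}
|\psi(z)|\ge1+b\quad(z\ge4)\ ,\qquad |\psi(z)|\ge\tfrac35(1+b)\quad(z\ge2)\ .
\end{equation}

{\em Variation of $\psi$.} We have $|d\delta/d\theta|\le(1+\tau^2)/2\le1-b$ and
\[
|\theta'(z)|\le\chi(z)=\frac{2\sqrt2\,z}{(z^2-1)\sqrt{z^2-3}}\ .
\]
With $b/(1+b)^2\le2/9$ this gives, for $z\ge2$,
\begin{equation}\label{dpsi}
|\psi'(z)|\le(1-b)\chi(z)+\tfrac13b\,c'(z)+\tfrac29b\,|\psi'(z+2)|\ .
\end{equation}
For $z\ge4$ we have $z\chi\le0.84$ and $zc'\le0.26$, hence $|\psi'(z)|\le1/z$.

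Let $\psi_\pm=\psi(3\pm\nu)$. The functions $\chi$ and $c'$ are convex, so their
integrals over $[3-\nu,3+\nu]$ are at most $\nu$ times those over $[2,4]$. The
latter are $2\arcsin\sqrt{2/3}-2\arcsin\sqrt{2/15}<1.2$ and $64/225$. Thus
\eqref{dpsi} gives $|\psi_+-\psi_-|\le1.2\,\nu(1-0.8b)$, and by \eqref{psilow}
\[
\left|\frac{\psi_+}{\psi_-}\right|\le1+2\nu\,\frac{1-0.8b}{1+b}\le1+0.4\,g\nu\ .
\]
The last inequality is equivalent to $(1-2b)^2\ge0$.

{\em Growth of $F$.} For $z\ge2$,
\[
\vartheta(z)=\frac{b\,(z-1)}{(z+1)|\psi(z+2)|}\le\frac13\ ,\qquad
\frac{\vartheta'}{\vartheta}\ge-\frac1{z+2}\ .
\]
Also $k\le\Omega z$ and $k'\ge\Omega$. Induction in \eqref{F} gives
$F\le\frac97\Omega z$ and then $F'\ge\frac57\Omega$. So $F'/F\ge5/(9z)$, and
$F(3+\nu)/F(3-\nu)\ge(1+5\nu/27)^2$. Together with the previous bound,
\begin{equation}\label{ratio}
\left|\frac{\psi_+}{\psi_-}\right|\sqrt{\frac{F(3-\nu)}{F(3+\nu)}}\le1+\varepsilon\ ,
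\qquad \varepsilon=\frac{(0.4g-5/27)\,\nu}{1+5\nu/27}>0\ .
\end{equation}

{\em Absence of real roots.} The value $\nu=0$ is excluded by \eqref{D1}.
Suppose \eqref{char} holds with $0<\nu\le1$, and put
\[
G_\pm=-P(1\pm\nu)=-D(1\pm\nu)+\frac{b\nu^2(4\pm\nu)}{(2\pm\nu)\,\psi_\pm}\ .
\]
By \eqref{psilow} the moduli of the two fractions add up to at most
$\frac59\cdot\frac{14}3\nu^2<2.6\,\nu$. Since $h>0$, $\Re v$ is nonincreasing
for $z\ge0$, so $-D(1-\nu)\ge-D(1)>4$. Therefore
\begin{equation}\label{lower}
\Re G_->0\ ,\qquad \Re(G_--G_+)\ge4\nu(g+2)-2.6\,\nu=(4g+5.4)\,\nu\ .
\end{equation}

Equation \eqref{char} says that $G_+=r^2G_-$ with $r=(4-\nu^2)/|G_-|$, and
\eqref{lower} forces $r<1$. Taking imaginary parts gives
$r^2=F(1+\nu)/F(1-\nu)$. In \eqref{F} we have $k(1-\nu)=0$ and
$\vartheta(1\pm\nu)=b\nu/((2\pm\nu)|\psi_\pm|)$. So \eqref{ratio} yields
$1/r\le(1+\varepsilon)(2+\nu)/(2-\nu)$, and
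\[
|G_--G_+|=(4-\nu^2)\Bigl(\frac1r-r\Bigr)
\le(2+\nu)^2(1+\varepsilon)-\frac{(2-\nu)^2}{1+\varepsilon}
\le8\nu+(8+2\nu^2)\,\varepsilon\ .
\]
Now $8+2\nu^2\le\frac{135}{16}(1+5\nu/27)$ on $[0,1]$. Hence
$|G_--G_+|\le(3.375g+6.44)\,\nu$. For $g\ge2$ this contradicts \eqref{lower}.

{\em Continuation.} Consider the set of $h\in(0,K)$ with a growing mode. It is
open, because isolated eigenvalues persist under perturbation. It is closed in
$(0,K)$, by compactness and the absence of real roots. As $h\to K$ we have
$b\to0$ and
\[
bD(z)=-(\kappa+K)^2/\Omega^2+o(1)(1+|z|^2)\ ,
\]
uniformly for $\Im z\le0$. Since $|\kappa+K|^2\ge|\kappa|^2+K^2$, all rows of
\eqref{rec} are then diagonally dominant, and there is no growing mode. The set
is therefore empty, which proves (c).

\section{Instability below the threshold}

For part (d) we exhibit one $h\in(0,K)$ with $\Delta_{\rm even}<0$. The
inequality then holds on an interval, by continuity.

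For $\Omega\le1/2$ the number $D(2)$ is real. It equals $2+3g>1$ at $h=0$, and
it is negative for $h$ near $K$. We can therefore choose $h$ such that
\[
D(2)=s\ ,\qquad s=\max(0,1-10g)\ .
\]
Then $v(2)=10+5g-s$, and with $d=-D(0)$ we have
\begin{gather}
\Re D(z)\ge2z^2-8+s+g(z^2-4)\ ,\quad |\Im D(z)|\le ghz^2\qquad(z\ge2)\ ,
\label{Dlow}\\
d=8+4g-s+\frac{8gh}{1+\kappa(2)}\ ,\qquad P(2)=s-\frac{25}{P(4)}\ .\label{d}
\end{gather}
The bound on $\Im D$ uses $2k\le1+k^2$. By \eqref{gh} we may also write
$v=2(g+4)(1+h\kappa)/(1-h^2)$.

We estimate $P$ by comparison. For a positive function $p$ let
\[
Lp(z)=p(z)+\frac{(z-1)^2(z+3)^2}{p(z+2)}\ .
\]
If $\Re D\ge Lp$ for all even $z\ge6$, induction in \eqref{P} gives
$\Re P\ge p$ there. Then $\Re P(4)\ge\Re D(4)-441/p(6)$. We use three
functions:
\[
\begin{array}{lll}
p_0=(z+1)^2(z-3)/z\ ,& Lp_0=2z^2-7-3/z\ ,& 441/p_0(6)=18\ ,\\[2pt]
p_1=z^2-1\ ,& Lp_1=2z^2-6+8/(z+1)\ ,& 441/p_1(6)=12.6\ ,\\[2pt]
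p_2=(z+1)^2\ ,& Lp_2=2z^2+2\ ,& 441/p_2(6)=9\ .
\end{array}
\]

{\em The case $g\ge1/10$.} Here $s=0$. By \eqref{Delta} and \eqref{d} it
suffices to show that
\begin{equation}\label{goal}
9\Re P(4)>100+50g+100gh\ .
\end{equation}
From $v(2)=10+5g\ge2g/\Omega^2$ we get $g\le10/3$ and
$h^2\le(2+3g)/(10+5g)$.

If $g\le1$, then $h<0.58$. By \eqref{Dlow} the comparison with $p_1$ applies,
and it gives $9\Re P(4)\ge102.6+108g$. If $1\le g\le10/3$, then $h<0.68$. The
comparison with $p_2$ applies and gives $9\Re P(4)\ge135+108g$. In both cases
\eqref{goal} holds.

{\em The case $g<1/10$.} Now $s=1-10g$ and $\Omega^2<1/41$. So
$\kappa(2)>0.94$, $\kappa(6)>0.3$, and $D(4)$, $D(6)$ are real. The relation
$v(2)=9+15g$ gives $2(1+0.94h)/(1-h^2)<2.57$, hence $h<0.24$. Using
\[
v(2)-v(z)=\frac{2gh\,(z^2-4)}{\kappa(2)+\kappa(z)}
\]
and \eqref{d}, we obtain
\[
25+2g\le D(4)<26\ ,\qquad D(6)<69\ ,\qquad d\le7+15g\ .
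\]

Take $p=sp_0+(1-s)p_1$. Since $L$ is convex, \eqref{Dlow} gives
\[
\Re D-Lp\ \ge\ g\Bigl(z^2-24-\frac{80}{z+1}\Bigr)\ .
\]
The right side is positive at $z=6$. For $z\ge8$ it exceeds
$0.48\,gz^2\ge2|\Im D|$. So for even $z\ge6$, $D-Lp$ lies in the sector
$\Sigma=\{\zeta:2|\Im\zeta|\le\Re\zeta\}$.

This sector is invariant under addition and inversion. If $P=p+\zeta$ with
$\zeta\in\Sigma$, then $1/p-1/P=1/(p+p^2/\zeta)\in\Sigma$. Induction in
\eqref{P} therefore shows that $P-p\in\Sigma$ for even $z\ge6$. As
$441/p(6)\le18-54g$, it follows that
\[
P(4)=l+\zeta\ ,\qquad l=7+56g\ ,\qquad \zeta\in\Sigma\ .
\]
Here $\zeta\ne0$ because $F(4)>0$. Moreover $P(6)\in\Sigma$ and
$\Re P(6)\le D(6)$, so
\[
\Re P(4)<26-\frac45\cdot\frac{441}{69}<21\ .
\]
Hence $\Re\zeta<\frac45(25-l)$, and
$|\zeta|^2\le\frac54(\Re\zeta)^2<(25-l)\Re\zeta$. This means that $P(4)$ lies in
the open disc with diameter $[l,25]$.

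By \eqref{d}, $-P(2)$ then lies in the open disc with diameter
$[1-s,\,25/l-s]$. Finally
\[
l\,(s+18/d)\ge(1+8g)(25-110g)\ge25\ ,
\]
so this disc is contained in the one with diameter $[0,18/d]$. The latter is
the set $\{\xi:\Re(1/\xi)>d/18\}$. Thus $\Delta_{\rm even}<0$, and the proof of
Theorem \ref{th:floquet} is complete.

At $\Omega=1/2$ our choice of $h$ gives $g=10/3$. The evanescent profile is
then unstable at $A=4\arctan\sqrt{6/5}\approx3.32$, well below
$A_s=4\pi/3\approx4.19$. By continuity of $\Delta_{\rm even}$ the instability
persists for $\Omega$ slightly above $1/2$.

\section{Conclusion}

The inequality $M>\Phi$ forces transmission for every nonnegative potential and
every finite energy initial state, with an explicit lower bound on the power.
For sine-Gordon with breather-shaped driving it is the exact condition for all
solutions to have unbounded energy. The proof uses no instability: above the
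threshold the evanescent profile does not exist.

The instabilities are described by the recurrence \eqref{rec}. At the threshold
itself perturbations have no exponentially growing mode, in agreement with the
linear growth seen numerically in \cite{jphysc}. The stability for $x_b<0$
expected in that paper holds spectrally for $\Omega\ge1/\sqrt3$. It fails on an
interval of amplitudes for each $\Omega\le1/2$.

Several questions remain. We have not located the frequency between $1/2$ and
$1/\sqrt3$ above which the whole branch is stable, nor proved nonlinear
stability. We do not know whether the symmetry-breaking instability saturates
or leads to transmission. Theorem \ref{th:flux} does not identify the
transmitted waves as solitons, and for harmonic driving away from the edge of
the gap its criterion is only shown to be sufficient.

\appendix\section{The intertwining relation}

Let $\Box=\partial_t^2-\partial_x^2$ and
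$\ell=\log[\Omega^2\cosh^2K(x-x_b)+K^2\cos^2\Omega t]$. Then
$\ell_x=2\rho X$ and $\ell_t=-2(1-\rho)Y$, so that
\[
T=\partial_t^2-\ell_t\partial_t-\ell_x\partial_x+2\rho-\Omega^2\ .
\]
From \eqref{breather},
\[
V=-8\rho(1-\rho)\ ,\qquad \rho_x=-\tfrac14VX\ ,\qquad \rho_t=-\tfrac14VY\ ,
\]
and $W=\rho(K^2-X^2)=(1-\rho)(\Omega^2+Y^2)$. With $X'=K^2-X^2$ and
$\dot Y=\Omega^2+Y^2$, differentiation gives
\begin{gather*}
V_x=2(1-2\rho)VX\ ,\qquad V_t=2(1-2\rho)VY\ ,\\
\ell_{xx}=-\tfrac12K^2V-2(1-2\rho)W\ ,\qquad
\ell_{tt}=\tfrac12\Omega^2V-2(1-2\rho)W\ ,\\
\Box\ell=\tfrac12V\ ,\qquad \Box\rho=(1-2\rho)(2W+\tfrac12V)\ .
\end{gather*}
If $\Box w+w=0$, the terms in $w_{xt}$ cancel and
\begin{align*}
(\Box+1+V)Tw={}&(V-2\Box\ell)\,w_{tt}+(4\rho_t-V\ell_t-\Box\ell_t)\,w_t\\
&-(4\rho_x+V\ell_x+\Box\ell_x)\,w_x
+\bigl[(2\rho-\Omega^2)V+2\ell_{xx}+2\Box\rho\bigr]w\ .
\end{align*}
Each of the four coefficients vanishes by the identities above.

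\begin{thebibliography}{99}
\bibitem{prl} F. Geniet, J. Leon, Phys. Rev. Lett. 89 (2002) 134102.
\bibitem{jphysc} F. Geniet, J. Leon, J. Phys.: Condens. Matter 15 (2003) 2933.
\bibitem{leon} J. Leon, {\em Nonlinear supratransmission as a fundamental
instability}, arXiv:nlin/0310007.
\bibitem{khom} R. Khomeriki, Phys. Rev. Lett. 92 (2004) 063905.
\bibitem{mka} P. Maniadis, G. Kopidakis, S. Aubry, Physica D 216 (2006) 121.
\bibitem{multi} P. Anghel-Vasilescu, J. Dorignac, F. Geniet, J. Leon, M. Taki,
Phys. Rev. Lett. 105 (2010) 074101.
\bibitem{susanto} H. Susanto, {\em Boundary driven waveguide arrays:
supratransmission and saddle-node bifurcation}, arXiv:0809.3861.
\bibitem{gklo} P.L. Garrido, T. Komorowski, J.L. Lebowitz, S. Olla,
arXiv:2503.23527.
\bibitem{bik} A. Boutet de Monvel, A. Its, V. Kotlyarov, Commun. Math. Phys.
290 (2009) 479.
\bibitem{lf} J. Lenells, A.S. Fokas, arXiv:1109.4936.
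\bibitem{pure} D. Ahmad, T.-Y. Kim, A. Schiffer, J. Yang, H. Susanto,
arXiv:2606.19237.
\bibitem{pearl} R. Kusdiantara, H. Susanto, arXiv:2606.12043.
\bibitem{shen} R. Shen, {\em Asymptotic energy distribution of one-dimensional
nonlinear wave equation}, arXiv:2008.03037.
\bibitem{kich} S. Kichenassamy, Comm. Pure Appl. Math. 44 (1991) 789.
\bibitem{gs} M.D. Groves, G. Schneider, Commun. Math. Phys. 219 (2001) 489.
\bibitem{lu} N. Lu, J. Differential Equations 256 (2014) 745.
\bibitem{henry} D. Henry, {\em Geometric Theory of Semilinear Parabolic
Equations}, Lecture Notes in Math. 840, Springer (1981).
\bibitem{ms} D.W. McLaughlin, A.C. Scott, Phys. Rev. A 18 (1978) 1652.
\bibitem{hirota} R. Hirota, J. Phys. Soc. Japan 33 (1972) 1459.
\end{thebibliography}
\end{document}
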